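\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{A short proof of the Silverman--Meadows criterion for time-dependent coupled heat equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agbo bidi, Liard and Lissy proved that coupled heat equations with time-dependent diffusion, coupling and control matrices are null-controllable when a spectral Silverman--Meadows condition holds on a time interval. We give a short proof based on Taylor's formula and the Lebeau--Robbiano spectral inequality. It needs the rank condition at one time only, and so also answers a question left open by these authors.
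\end{abstract}

\section{Introduction}

Whether a linear system of ordinary differential equations is controllable can often be decided by computing a rank. With constant coefficients, this is the Kalman condition \cite{KHN}. With smooth coefficients, the Silverman--Meadows condition \cite{SM} is sufficient, and it has to be checked at only one time; see \cite[Theorem~1.18]{Coron}. A system of heat equations whose coefficients do not depend on the space variable splits into such finite-dimensional systems, one for each eigenfunction of the Laplacian. When the controls are localized in space, the known methods also require a bound on the cost of controlling each mode.

We recall the results closest to ours, and refer to \cite{Survey} for a wider account. For systems with a common scalar diffusion and time-dependent coupling and control matrices, Silverman--Meadows criteria were proved in \cite{AKBDG1} and, with distinct control regions, in \cite{Olive}. Spectral Kalman conditions appear in \cite{AKBDG2}. For constant coefficients, Lissy and Zuazua \cite{LZ} allowed any coercive diffusion matrix, diagonalizable or not, by combining the Lebeau--Robbiano method \cite{LR} with estimates of the modal control cost. Chen and Le Balc'h \cite{CLB} extended this characterization to observation from measurable sets. Finally, Agbo bidi, Liard and Lissy \cite{ALL} let all three matrices depend on time. They obtained null controllability under a rank condition imposed on every mode throughout a common time interval, and asked whether a single time is enough.

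The present paper gives a simpler proof of the theorem of \cite{ALL}. The Silverman--Meadows matrices are the matrices that express the time derivatives of the observation in terms of the adjoint state. Taylor's formula therefore turns the rank condition directly into an observability estimate for each mode, and no modal control has to be constructed. The same formula, applied to a Gram determinant, replaces the uniformity of the rank condition in time.

In Section~\ref{sec:setting} we state the result and compare the method with earlier ones. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:pointwise} is a complement in which we answer the question of \cite{ALL}.

\section{A rank criterion for the controllability of coupled parabolic equations}

\subsection{Setting of the problem and main result}\label{sec:setting}

Fix $T>0$, a smooth bounded domain $\Omega\subset\R^N$, integers $1\le m\le n$, and nonempty open subsets $\omega_1,\dots,\omega_m$ of $\Omega$. Put $W=\operatorname{diag}(\mathbf 1_{\omega_1},\dots,\mathbf 1_{\omega_m})$. We study the system
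\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
\partial_tY=D(t)\Delta Y+A(t)Y+B(t)W(x)U & \text{in }(0,T)\times\Omega,\\
Y=0 & \text{on }(0,T)\times\partial\Omega,\\
Y(0)=Y^0 & \text{in }\Omega.
\end{array}
\right.
\end{equation}
Here $A,D\in C^\infty([0,T];M_n(\R))$, $B\in C^\infty([0,T];M_{n,m}(\R))$ and, for some $\alpha>0$,
\begin{equation}\label{eq:coercive}
\langle D(t)\xi,\xi\rangle\ge\alpha|\xi|^2,\qquad \forall t\in[0,T],\ \forall\xi\in\R^n.
\end{equation}
For $Y^0\in L^2(\Omega)^n$ and $U\in L^2((0,T)\times\Omega)^m$, Lions' theorem \cite[Chap.~XVIII, \S3]{DL} provides a unique weak solution, which belongs to $C([0,T];L^2(\Omega)^n)$. We write $|\cdot|$ for Euclidean norms and the associated matrix norms, $\|\cdot\|$ for the norm of $L^2(\Omega)$ (scalar or vector valued), and $^*$ for transposition.

Let $(e_k)_{k\ge1}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to+\infty$. For $\lambda\in\R$ and $p\in\N$, define
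\begin{gather*}
A_\lambda:=A-\lambda D,\qquad B_0^\lambda:=B,\qquad B_{i+1}^\lambda:=\dot B_i^\lambda-A_\lambda B_i^\lambda,\\
\mathcal K_{\lambda,p}:=[B_0^\lambda,\dots,B_p^\lambda],\qquad
P_p(\lambda,t):=\det\bigl(\mathcal K_{\lambda,p}(t)\mathcal K_{\lambda,p}(t)^*\bigr)\ge0.
\end{gather*}
Thus $P_p(\lambda,t)>0$ exactly when $\rank\mathcal K_{\lambda,p}(t)=n$.

\begin{rmrk}\label{rem:poly}
By induction, $B_i^\lambda(t)$ is a polynomial in $\lambda$ of degree at most $i$. Hence $P_p(\lambda,t)$ is a polynomial in $\lambda$ of degree at most $2pn$. The coefficients of these polynomials are smooth functions of $t\in[0,T]$.
\end{rmrk}

The hypothesis of \cite[Theorem~2.2]{ALL} reads as follows.

\begin{hyp}[Uniform spectral Silverman--Meadows condition]\label{hyp:uniform}
For some $p\in\N$ and some $0\le a<b\le T$, one has $\rank\mathcal K_{\lambda_k,p}(t)=n$ for all $t\in[a,b]$ and all $k\ge1$.
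\end{hyp}

We only use it at $t=b$.

\begin{thrm}\label{thm:main}
Suppose that there are $p\in\N$ and $b\in(0,T]$ such that
\begin{equation}\label{eq:rank}
\rank\mathcal K_{\lambda_k,p}(b)=n,\qquad\forall k\ge1.
\end{equation}
Then System~\eqref{eq:system} is null-controllable at time $T$: every $Y^0\in L^2(\Omega)^n$ is steered to $Y(T)=0$ by some $U\in L^2((0,T)\times\Omega)^m$. In particular, this is so under Assumption~\ref{hyp:uniform}.
\end{thrm}

Apart from well-posedness, we quote one result, which \cite{ALL} also uses. It is the scalar spectral inequality \cite{LR,JL,LeZ}: for each nonempty open set $\omega\subset\Omega$ there is $C>0$ such that
\begin{equation}\label{eq:spectral}
\|u\|\le Ce^{C\sqrt\Lambda}\|\mathbf 1_\omega u\|,\qquad\forall\Lambda>0,\ \forall u\in\operatorname{Span}\{e_k:\lambda_k\le\Lambda\}.
\end{equation}

\begin{rmrk}
The proof in \cite{ALL} first finds a subinterval on which $P_p(\lambda_k,t)$ is bounded below uniformly in $k$ and $t$. It then builds a control for each mode from cut-off functions and a right inverse of the Silverman--Meadows matrix. The cost of this control is estimated through the first $p$ derivatives of the inverse Gram matrix. We replace all of this by two applications of Lemma~\ref{lem:taylor}. Moreover, all our time and frequency scales are fixed powers of one parameter $\tau$, so no threshold has to be tuned. We do not try to obtain good constants.
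\end{rmrk}

\begin{rmrk}
Several ideas below come from earlier work. The Gram determinant is used in \cite{ALL}, and the plan of combining a polynomial modal cost with \eqref{eq:spectral} is that of \cite{LZ,ALL}. For constant coefficients, Chen and Le Balc'h \cite[Section~1.3]{CLB} already bound the derivatives of the observation by a Taylor expansion and the equivalence of norms on polynomials. They control the remainder with the Cayley--Hamilton theorem, which is not available here; we absorb it on a polynomially short interval instead. The concluding argument is Miller's direct form \cite{Miller} of the Lebeau--Robbiano method, with the telescoping series written as the absorption of a supremum, as is customary in elliptic regularity theory. For non-autonomous versions of that method, see \cite{BEP,BGST}.
\end{rmrk}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $\varphi_T\in L^2(\Omega)^n$, let $\varphi\in C([0,T];L^2(\Omega)^n)$ solve the adjoint system
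\[
-\partial_t\varphi=D^*\Delta\varphi+A^*\varphi\ \text{ in }(0,T)\times\Omega,\qquad
\varphi=0\ \text{ on }(0,T)\times\partial\Omega,\qquad\varphi(T)=\varphi_T.
\]
It suffices to find $C>0$, independent of $\varphi_T$, such that
\begin{equation}\label{eq:obs}
\|\varphi(0)\|\le C\,\mathcal O,\qquad\text{where }\ \mathcal O:=\|WB^*\varphi\|_{L^2((0,T)\times\Omega)}.
\end{equation}
Indeed, $WB^*\varphi\mapsto-\langle Y^0,\varphi(0)\rangle$ is then a well-defined bounded linear form on a subspace of $L^2((0,T)\times\Omega)^m$. If $U$ represents it, then $\langle Y(T),\varphi_T\rangle=\langle Y^0,\varphi(0)\rangle+\int_0^T\langle U,WB^*\varphi\rangle\,dt=0$ for every $\varphi_T$.

Expand $\varphi(t)=\sum_k\varphi_k(t)e_k$. The coefficient $\varphi_k$ solves
\begin{equation}\label{eq:mode}
\dot z=-A_\lambda(t)^*z\quad\text{on }[0,T],
\end{equation}
with $\lambda=\lambda_k$. We need two facts about the solutions of \eqref{eq:mode} with $\lambda>0$. By the definition of $B_i^\lambda$ and induction,
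\begin{equation}\label{eq:jet}
(B^*z)^{(i)}=(B_i^\lambda)^*z,\qquad\forall i\in\N.
\end{equation}
By \eqref{eq:coercive}, $\frac12\frac{d}{dt}|z|^2\ge(\alpha\lambda-\|A\|_\infty)|z|^2$, whence
\begin{equation}\label{eq:decay}
|z(t)|\le e^{T\|A\|_\infty}e^{-\alpha\lambda(s-t)}|z(s)|,\qquad 0\le t\le s\le T.
\end{equation}

Our first lemma is a form of Taylor's formula.

\begin{lmm}\label{lem:taylor}
Given $q\in\N$ and $d\ge1$, there is $C>0$ such that every $f\in C^{q+1}([0,4];\R^d)$ satisfies
\[
\sum_{i=0}^q|f^{(i)}(0)|\le C\Bigl(\|f\|_{L^2(3,4)}+\max_{[0,4]}|f^{(q+1)}|\Bigr).
\]
\end{lmm}

\begin{proof}
Let $Q$ be the Taylor polynomial of $f$ of order $q$ at $0$. The left-hand side and $\|Q\|_{L^2(3,4)}$ are two norms of $Q$ in a finite-dimensional space, so they are equivalent. Moreover, $|f-Q|\le\frac{4^{q+1}}{(q+1)!}\max_{[0,4]}|f^{(q+1)}|$ on $[0,4]$.
\end{proof}

We apply it twice to observe the low modes at polynomial cost. From now on, $C$ and $c$ denote positive constants that may change from line to line but never depend on $\tau$, $k$, $z$ or $\varphi$.

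\begin{lmm}\label{lem:mode}
Let $p\in\N$ and $b\in(0,T]$. There are $M\ge1$ and $0<\tau_0\le\min(1/2,b/4)$ with the following property. If $0<\tau\le\tau_0$, $\lambda_k\le\tau^{-4}$ and $\rank\mathcal K_{\lambda_k,p}(b)=n$, then every solution of \eqref{eq:mode} with $\lambda=\lambda_k$ satisfies
\begin{equation}\label{eq:modeobs}
|z(b-4\tau)|\le\tau^{-M}\|B^*z\|_{L^2(0,b-2\tau)}.
\end{equation}
\end{lmm}

\begin{proof}
Write $\lambda=\lambda_k$ and $g=B^*z$, and let $\tau\le\min(1/2,b/4)$. As $0<\lambda\le\tau^{-4}$, Remark~\ref{rem:poly} gives, for each fixed $i$ and uniformly on $[0,T]$,
\begin{equation}\label{eq:bounds}
|A_\lambda|\le C\tau^{-4},\qquad|B_i^\lambda|\le C\tau^{-4i},\qquad|\partial_t^iP_p(\lambda,\cdot)|\le C\tau^{-8pn}.
\end{equation}

\emph{Step 1: choice of a time $s$.} The nonnegative polynomial $P_p(\cdot,b)$ is either constant or tends to $+\infty$ at infinity. Its nonzero values at the eigenvalues are therefore bounded below by some $c_0>0$. Apply Lemma~\ref{lem:taylor} to $f(\sigma)=P_p(\lambda,b-\tau\sigma)$ with $q=8pn$. By \eqref{eq:bounds}, $|f^{(q+1)}|\le C\tau$, so
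\[
c_0\le P_p(\lambda,b)\le C\Bigl(\max_{[b-4\tau,\,b-3\tau]}P_p(\lambda,\cdot)+\tau\Bigr).
\]
For $\tau$ small, we can thus pick $s\in[b-4\tau,b-3\tau]$, depending on $k$, with $P_p(\lambda,s)\ge c$. The $n$ eigenvalues of $\mathcal K_{\lambda,p}(s)\mathcal K_{\lambda,p}(s)^*$ have product at least $c$, and each is at most $C\tau^{-8p}$. Hence each is at least $c\tau^{8pn}$, and \eqref{eq:jet} yields
\begin{equation}\label{eq:lower}
\tau^{4pn}|z(s)|\le C|\mathcal K_{\lambda,p}(s)^*z(s)|\le C\sum_{i=0}^p|g^{(i)}(s)|.
\end{equation}

\emph{Step 2: observation just after $s$.} Set $h:=\tau^{4pn+4p+5}\le\tau^5$, so that $[s,s+4h]\subset[0,b-2\tau]$. On $[s,s+4h]$, Gronwall's lemma gives $|z|\le e^{Ch\tau^{-4}}|z(s)|\le C|z(s)|$, and so $|g^{(p+1)}|\le C\tau^{-4p-4}|z(s)|$ by \eqref{eq:jet} and \eqref{eq:bounds}. Use \eqref{eq:lower}, then Lemma~\ref{lem:taylor} for $f(\sigma)=g(s+h\sigma)$ with $q=p$:
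\[
h^p\tau^{4pn}|z(s)|\le C\sum_{i=0}^ph^i|g^{(i)}(s)|
\le Ch^{-1/2}\|g\|_{L^2(0,b-2\tau)}+Ch^{p+1}\tau^{-4p-4}|z(s)|.
\]
By the choice of $h$, the last term is $C\tau$ times the left-hand side, and it is absorbed for $\tau$ small. Together with \eqref{eq:decay}, this gives
\[
|z(b-4\tau)|\le C|z(s)|\le Ch^{-p-1/2}\tau^{-4pn}\|g\|_{L^2(0,b-2\tau)}.
\]
Since $h$ is a fixed power of $\tau$, \eqref{eq:modeobs} follows for $M$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\tau\le\tau_0$ and $Q_\tau:=(0,b-2\tau)\times\Omega$. Split $\varphi=\varphi^-+\varphi^+$, where $\varphi^-:=\sum_{\lambda_k\le\tau^{-4}}\varphi_ke_k$. By \eqref{eq:decay},
\begin{equation}\label{eq:high}
\|\varphi^+(t)\|\le Ce^{-\alpha/\tau^3}\|\varphi(b-\tau)\|,\qquad 0\le t\le b-2\tau.
\end{equation}
By \eqref{eq:rank}, the estimate \eqref{eq:modeobs} holds for every mode of $\varphi^-$. Square it and sum over these modes. Then, at each time and for each $j$, apply \eqref{eq:spectral} with $\omega=\omega_j$ and $\Lambda=\tau^{-4}$ to the $j$-th component of $B^*\varphi^-$. We get
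\begin{align*}
\|\varphi^-(b-4\tau)\|\le\tau^{-M}\|B^*\varphi^-\|_{L^2(Q_\tau)}
&\le C\tau^{-M}e^{C/\tau^2}\|WB^*\varphi^-\|_{L^2(Q_\tau)}\\
&\le C\tau^{-M}e^{C/\tau^2}\bigl(\mathcal O+\|\varphi^+\|_{L^2(Q_\tau)}\bigr).
\end{align*}
Combining this with \eqref{eq:high}, we find $L>0$, independent of $\tau$ and $\varphi$, such that
\[
\|\varphi(b-4\tau)\|\le e^{L/\tau^2}\Bigl(\mathcal O+e^{-\alpha/\tau^3}\|\varphi(b-\tau)\|\Bigr).
\]
In terms of $F(\tau):=e^{-L/\tau^2}\|\varphi(b-4\tau)\|$, this reads
\[
F(\tau)\le\mathcal O+e^{16L/\tau^2-\alpha/\tau^3}F(\tau/4).
\]
Fix $\tau_1\in(0,\tau_0]$, independent of $\varphi$, such that the exponential factor is at most $1/2$ on $(0,\tau_1]$. The supremum $S$ of $F$ on $(0,\tau_1]$ is finite, because $\varphi\in C([0,T];L^2(\Omega)^n)$, and it satisfies $S\le\mathcal O+S/2$. So $S\le2\mathcal O$ and, by \eqref{eq:decay},
\[
\|\varphi(0)\|\le C\|\varphi(b-4\tau_1)\|\le2Ce^{L/\tau_1^2}\,\mathcal O.
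\]
This is \eqref{eq:obs}.
\end{proof}

\subsection{Sufficiency of the pointwise condition}\label{sec:pointwise}

The question in \cite[Remark~2.3]{ALL} concerns the following hypothesis. It is a little weaker than \eqref{eq:rank}, since the order may depend on the mode and the time may be $0$.

\begin{hyp}[Pointwise spectral Silverman--Meadows condition]\label{hyp:pointwise}
There is $\bar t\in[0,T]$ such that, for each $k\ge1$, one has $\rank\mathcal K_{\lambda_k,p_k}(\bar t)=n$ for some $p_k\in\N$.
\end{hyp}

An example in \cite[Remark~2.10]{ALL} satisfies Assumption~\ref{hyp:pointwise} but not Assumption~\ref{hyp:uniform}. The next statement shows that all such systems are null-controllable.

\begin{thrm}
Under Assumption~\ref{hyp:pointwise}, System~\eqref{eq:system} is null-controllable at time $T$.
\end{thrm}

\begin{proof}
Take $b=\bar t$ if $\bar t>0$. If $\bar t=0$, use continuity to choose $b\in(0,T]$ with $P_{p_1}(\lambda_1,b)>0$. In both cases the polynomial $P_{p_1}(\cdot,b)$ is nonzero, so the set $E:=\{k:P_{p_1}(\lambda_k,b)=0\}$ is finite.

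If $\bar t>0$, we argue as in \cite[Lemma~2.9]{ALL}. The rank of $\mathcal K_{\lambda,p}$ is nondecreasing in $p$, so \eqref{eq:rank} holds with $p=\max\{p_k:k\in E\cup\{1\}\}$, and Theorem~\ref{thm:main} applies.

If $\bar t=0$, Lemma~\ref{lem:mode} with $p=p_1$ gives \eqref{eq:modeobs} for $k\notin E$. Let $k\in E$, and let $z$ solve \eqref{eq:mode} with $\lambda=\lambda_k$. If $B^*z$ vanishes on $[0,b/2]$, then $\mathcal K_{\lambda_k,p_k}(0)^*z(0)=0$ by \eqref{eq:jet}, so $z\equiv0$. Thus $\|B^*z\|_{L^2(0,b/2)}$ is a norm on the $n$-dimensional space of solutions. As $E$ is finite, it follows that
\[
\max_{[0,T]}|z|\le C\|B^*z\|_{L^2(0,b/2)},\qquad\forall k\in E.
\]
Since $b/2\le b-2\tau$, this gives \eqref{eq:modeobs} for $k\in E$ as well, after decreasing $\tau_0$. The proof of Theorem~\ref{thm:main} used \eqref{eq:rank} only through \eqref{eq:modeobs}, so it applies unchanged.
\end{proof}

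\end{document}
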